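# Equivalence of blocks for symmetrizable Kac–Moody superalgebras at arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a contragredient Lie superalgebra with a symmetric integer matrix, we prove that every block of category $\mathcal O$ is equivalent to a block for a central extension of an integral subalgebra, after the parity of some simple roots is changed. Critical weights and indefinite types are included. This is one case of a periodicity theorem for the categories $\mathcal O$ of fixed point subalgebras. Another case reduces category $\mathcal O$ at the critical level to integral weights for every untwisted affine Lie algebra, and gives a similar reduction for affine $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(M|2n)$.

## 1. Introduction

Soergel [So] proved that every block of the BGG category $\mathcal O$ of a semisimple Lie algebra is equivalent to an integral block. Fiebig [F1] extended his method to the non-critical blocks of symmetrizable Kac–Moody algebras. Both proofs rely on the Coxeter group that governs the block. Cheng, Mazorchuk and Wang [CMW] obtained the reduction for $\mathfrak{gl}(m|n)$ from twisting functors, odd reflections and parabolic induction, and Chen [Ch] treated $\mathfrak q(n)$ similarly. This second method requires the integral subalgebra to be conjugate to a Levi subalgebra. As noted in [CMW], that already fails in type $D$.

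Neither method reaches general critical weights, where imaginary roots take part in the linkage [KK]. For affine Lie algebras at the critical level, earlier work includes the linkage principle [AF], the subgeneric restricted blocks [F2], and semi-infinite induction from Levi subalgebras [Fr]. For superalgebras, Gorelik and Kac [GK] conjectured a reduction of characters to an integral superalgebra and checked it in many cases.

We prove a reduction theorem with no hypothesis on the weight. Let $\mathfrak g$ be a symmetrizable contragredient Lie superalgebra, and let $\theta$ be a diagram automorphism composed with a torus element. We consider category $\mathcal O$ for the fixed subalgebra $\mathfrak g^\theta$, centrally extended by a spin cocycle. When the symmetrized Cartan matrix has integer entries, our main result (Theorem 4.2) says:

> *The part of category $\mathcal O$ with weights in the root lattice coset of $\lambda$ does not change when $\theta$ is multiplied by $e^{2\pi i\lambda}$ (suitably shifted) and the simple roots of odd norm change parity.*

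For $\theta=1$ this reduces every block to the integral subalgebra, imaginary roots included (Theorem 4.3). Diagram automorphisms give access to integral root systems that do not come from subalgebras. We use them to extend Soergel's reduction to the full category $\mathcal O$ at the critical level, for all untwisted affine Lie algebras and for affine $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(M|2n)$ (Theorem 4.5).

The proof has two steps. First we identify category $\mathcal O$ for $\mathfrak g^\theta$ with a category of modules over a $\theta$-twisted quantum group attached to the *whole* of $\mathfrak g$. The structure constants of this quantum group are essentially exponentials $e^{\hbar x}$ and values of $\theta$. Then we apply a field automorphism that acts on these exponentials like the substitution $\hbar\mapsto\hbar+2\pi i$. It does not affect the classical category, which is defined over $\mathbb C$, but it changes $\theta$.

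For $\theta=1$ the first step is the equivalence of Etingof and Kazhdan [EK, ATL]. We follow Ševera's form of their construction [Se] and combine it with Enriquez's cyclotomic associator [En]. The change of parity is a classical counterpart of the correspondences $q\mapsto-q$ in [CFLW, XZ]. Our equivalences are not explicit, since they depend on a field automorphism and on the Nullstellensatz.

Section 2 introduces the categories, and Section 3 constructs the quantization. Section 4 contains the main theorem and its applications.

## 2. Category $\mathcal O$ for fixed point subalgebras

### 2.1. The setup

We work over $\mathbb C$ and omit Koszul signs from formulas. Let $\mathfrak h$ be a finite-dimensional space with a nondegenerate symmetric form, which identifies $\mathfrak h$ with $\mathfrak h^*$. Fix linearly independent $\alpha_i\in\mathfrak h$, $i\in I$, and a parity function $p:I\to\mathbb Z/2$. Put $b_{ij}=(\alpha_i,\alpha_j)$ and $Q=\sum\mathbb Z\alpha_i$.

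Let $\mathfrak g=\mathfrak g(p)=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be the contragredient Lie superalgebra. It is generated by $\mathfrak h$ and elements $e_i,f_i$ of weights $\pm\alpha_i$ and parity $p(i)$, with $[e_i,f_j]=\delta_{ij}\alpha_i$, and each nonzero ideal meets $\mathfrak h$. The form extends to a nondegenerate invariant form on $\mathfrak g$, with $[x,y]=(x,y)\alpha$ for $x\in\mathfrak g_\alpha$, $y\in\mathfrak g_{-\alpha}$ (cf. [K, Ch. 2]).

Let $\sigma$ be an isometry of $\mathfrak h$ of finite order that permutes the $\alpha_i$ and preserves $p$. Write $\sigma\alpha_i=\alpha_{\sigma i}$, put $\mathfrak t=\mathfrak h^\sigma$, and let $\mu\mapsto\bar\mu$ be the orthogonal projection to $\mathfrak t$. The $\bar\alpha_i$, one for each orbit, form a basis of a lattice $\bar Q$ and generate a monoid $\bar Q^+$. We order $\mathfrak t$ by $\bar Q^+$.

A character $s:\bar Q\to\mathbb C^\times$ defines an automorphism $\theta$ of $\mathfrak g$ preserving the form:
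$$\theta|_{\mathfrak h}=\sigma,\qquad \theta(e_i)=s(\bar\alpha_i)e_{\sigma i},\qquad\theta(f_i)=s(\bar\alpha_i)^{-1}f_{\sigma i}.$$
Put $\mathfrak r=\mathfrak g^\theta=\mathfrak r^-\oplus\mathfrak t\oplus\mathfrak r^+$, and let $\mathfrak m=\mathfrak m^-\oplus\mathfrak m^0\oplus\mathfrak m^+$ be its orthogonal complement.

Let $\mathcal D$ be the category of $\mathfrak h$-semisimple $\mathfrak g$-modules with finite-dimensional weight spaces, whose weights lie in $Q$ and are bounded above. The parity of a vector is that of its weight. For $V\in\mathcal D$, let $V^\theta$ be the space $V$ on which $x$ acts as $\theta^{-1}(x)$.

### 2.2. The spin cocycle

Let $P$ act on $\mathfrak m^-,\mathfrak m^0,\mathfrak m^+$ by $0,\frac12,1$ respectively. For $x\in\mathfrak r$, the operator $[P,\operatorname{ad}x]$ on $\mathfrak m$ has finite rank. Define
$$\omega(x,y)=\tfrac12\operatorname{str}_{\mathfrak m}\big([P,\operatorname{ad}x]\operatorname{ad}y\big),\qquad x,y\in\mathfrak r.$$
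On weight vectors, $\omega$ vanishes unless the weights are opposite and nonzero. An *$\omega$-module* is a superspace on which $\mathfrak r$ acts so that the commutator of $x$ and $y$ is $[x,y]+\omega(x,y)$.

If $\dim\mathfrak g<\infty$, then $\omega(x,y)=(\rho_{\mathfrak g}-\rho_{\mathfrak r})([x,y])$. In that case an $\omega$-module is an ordinary $\mathfrak r$-module with its weights shifted.

Let $\Omega=\sum u_a\otimes u^a=\Omega_{\mathfrak r}+\Omega_{\mathfrak m}$ be the invariant tensor, normalized by $\sum(z,u_a)u^a=z$. Put $R=(1\otimes P)\Omega_{\mathfrak m}$, and let $-X$ be the product of its two tensor components. Then $X$ is normally ordered and $\theta$-invariant, and it acts on every $V\in\mathcal D$.

**Lemma 2.1.**

(a) *$\omega$ is a $2$-cocycle.*

(b) *For an $\omega$-module $Z$ with weights bounded above and $V\in\mathcal D$, the operator $Y_{Z,V}=\Omega_{\mathfrak r}+1\otimes X$ on $Z\otimes V$ commutes with $\mathfrak r$.*

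(c) *On $V\otimes W$ we have $X=X\otimes1+1\otimes X-\Omega_{\mathfrak m}$.*

*Proof.* Let $x\in\mathfrak r$. Since $\Omega_{\mathfrak m}$ is $\mathfrak r$-invariant,
$$[R,\,x\otimes1+1\otimes x]=(1\otimes[P,\operatorname{ad}x])\,\Omega_{\mathfrak m}.$$
This is a finite sum, and it is skew because $R+R^{21}=\Omega_{\mathfrak m}$. Hence $[X,x]$ acts as the element
$$Dx=-\tfrac12\sum\big[u_a,[P,\operatorname{ad}x]u^a\big]\in\mathfrak r,$$
where the sum is over a basis of $\mathfrak m$. Invariance of the form gives $(Dx,y)=\omega(x,y)$.

The map $D$ preserves weights and kills $\mathfrak t$. It is a derivation, since $\mathfrak g$ acts faithfully on the sum of the objects of $\mathcal D$. Applying $D$ to $[x,y]=(x,y)\gamma$, for $x\in\mathfrak r_\gamma$ and $y\in\mathfrak r_{-\gamma}$, shows that $D$ is skew. This proves (a).

On $Z\otimes V$, the commutator of $x$ with $\Omega_{\mathfrak r}$ is $\sum\omega(x,u_a)\,1\otimes u^a=1\otimes Dx$. Its commutator with $1\otimes X$ is $-1\otimes Dx$. This proves (b). Part (c) follows from $R+R^{21}=\Omega_{\mathfrak m}$. ∎

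### 2.3. The category and its algebras

Fix $\lambda\in\mathfrak t$. A *cone* is a set $\Gamma=\nu-\bar Q^+$ with $\nu\in\lambda+\bar Q$. Let $\mathcal O_\Gamma$ consist of the $\mathfrak t$-semisimple $\omega$-modules with finite-dimensional weight spaces and weights in $\Gamma$, where the weight $\lambda+\gamma$ has the parity of $\gamma$. Put
$$\mathcal O(p,s,\lambda)=\bigcup_\Gamma\mathcal O_\Gamma .$$
For $\theta=1$ this is the part of the usual category $\mathcal O$ with weights in $\lambda+Q$. We write $M(\nu)$, $M^\vee(\nu)$ and $L(\nu)$ for the Verma, coinduced (dual Verma) and simple modules.

Let $C=U(\mathfrak n^-)\in\mathcal D$ be the Verma module of highest weight $0$. It is a cocommutative coalgebra, with coproduct $\Delta$ and counit $\epsilon$. Put
$$\langle Z\rangle=Z/\mathfrak r^-Z\quad\text{for }Z\in\mathcal O(p,s,\lambda),\qquad\langle V\rangle=V/\mathfrak n^-V\quad\text{for }V\in\mathcal D .$$
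The first space is graded by $\lambda+\bar Q$ and the second by $Q$. The class of a vector $z$ is written $[z]$. Define
$$G(N)=\langle N\otimes C\rangle .$$

Let $C'\subset C$ be the span of the ordered monomials in a weight basis of $\mathfrak m^-$. It is a subcoalgebra, and the PBW theorem gives $G(N)\cong N\otimes C'$ naturally in $N$. So $G$ is exact, and $\operatorname{ch}G(N)=\operatorname{ch}N\cdot\operatorname{ch}S(\mathfrak m^-)$.

Let $G_\mu$ be the weight $\mu$ part of $G$ on $\mathcal O_\Gamma$. Put
$$A_\Gamma=\bigoplus_{\mu,\nu\in\Gamma}\operatorname{Nat}(G_\mu,G_\nu),$$
with idempotents $1_\mu=\mathrm{id}_{G_\mu}$. For $\gamma\in\bar Q$, put $d(\gamma)=\dim U(\mathfrak n^-)_{-\gamma}$.

**Lemma 2.2.** *$G$ is an equivalence from $\mathcal O_\Gamma$ to the category of $A_\Gamma$-modules $E=\bigoplus 1_\nu E$ with all $1_\nu E$ finite-dimensional. Moreover*
$$\dim1_\nu A_\Gamma1_\mu=\sum_{\eta\in\Gamma}d(\eta-\mu)\,d(\eta-\nu).\tag{2.1}$$

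*Proof.* The functor $N\mapsto N_\mu$ is represented by the module induced from the quotient of $U(\mathfrak r^+)\otimes\mathbb C_\mu$ by the weight spaces outside $\Gamma$. This module has a Verma flag in which $M(\eta)$, $\eta\in\Gamma$, occurs $\dim U(\mathfrak r^+)_{\eta-\mu}$ times.

Now $G_\mu$ is a finite sum of such weight functors, and $N\mapsto N_\mu$ is one of the summands. So the $G_\mu$ are represented by a family of finitely generated projective generators $P^\mu$, and $M(\eta)$ occurs $d(\eta-\mu)$ times in $P^\mu$. Morita theory gives the first claim. Formula (2.1) follows from $1_\nu A_\Gamma1_\mu=G_\nu(P^\mu)$. ∎

## 3. Equivalence via quantization

Throughout this section $\theta$ has finite order $n$. Put $\zeta=e^{2\pi i/n}$, $h=\hbar/2\pi i$ and $K=\mathbb C((\hbar))$. We extend all morphism spaces and weight spaces by formal power series in $\hbar$.

### 3.1. The cyclotomic KZ connection

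We give $\mathcal D$ Drinfeld's braided structure [Dr], with the KZ associator and the braiding $\beta=\text{flip}\circ e^{\hbar\Omega/2}$.

On $Z\otimes V_1\otimes\dots\otimes V_k$, with $Z\in\mathcal O(p,s,\lambda)$ in position $0$, put
$$t^{0i}=nY_{Z,V_i},\qquad t^{ij}(a)=\big((1\otimes\theta^a)\Omega\big)^{ij}\quad(a\in\mathbb Z/n).$$
These operators commute with $\mathfrak r$, and $\sum_at^{ij}(a)=n\Omega_{\mathfrak r}^{ij}$. By Lemma 2.1,
$$Y_{Z\otimes V,W}=Y^{02}+\Omega_{\mathfrak r}^{12},\qquad Y_{Z,V\otimes W}+\Omega^{12}=Y^{01}+Y^{02}+\Omega^{12}_{\mathfrak r}.\tag{3.1}$$

We check the defining relations of Enriquez's Lie algebra [En, §1]. Operators with disjoint indices commute, and $t^{ij}(a)=t^{ji}(-a)$. The remaining relations are
$$[t^{12}(a),\,t^{13}(a+b)+t^{23}(b)]=0,\qquad [t^{01},\,t^{02}+n\Omega^{12}_{\mathfrak r}]=0,\qquad[t^{01}+t^{02}+n\Omega^{12}_{\mathfrak r},\,t^{12}(a)]=0.$$
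The first is the image of $[\Omega^{12},\Omega^{13}+\Omega^{23}]=0$ under $1\otimes\theta^a\otimes\theta^{a+b}$. The second follows from (3.1) and the naturality of $Y$ in $Z$. For $a=0$, the third follows from (3.1) and the naturality of $Y$ in $V$. Twisting the second module by $\theta^{-a}$ gives it for all $a$.

Hence the connection
$$d-h\sum_it^{0i}\,d\log z_i-h\sum_{i<j}\sum_at^{ij}(a)\,d\log(z_i-\zeta^az_j)$$
is flat. Let $\Psi:(Z\otimes V)\otimes W\to Z\otimes(V\otimes W)$ be its regularized holonomy from $z_1/z_2=0$ to $z_1/z_2=1$. By [En, §2.2], $\Psi$ satisfies the mixed pentagon identity with the KZ associator.

In that identity, the argument $t^{01}$ for the pair $(Z,V\otimes W)$ differs from our $nY_{Z,V\otimes W}$ by $n\Omega^{12}$. This term commutes with all arguments of that copy of $\Psi$, so it does not affect the holonomy. Thus $\mathcal O(p,s,\lambda)$ is a right module category over $\mathcal D$. From now on we suppress associators.

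**Lemma 3.1.** *The natural isomorphisms $T_{Z,V}=e^{\hbar Y}:Z\otimes V\to Z\otimes V^\theta$ satisfy*
$$T_{Z\otimes V,W}=(1\otimes\beta_{W^\theta,V})(T_{Z,W}\otimes1)(1\otimes\beta_{V,W}),\tag{3.2}$$
$$T_{Z,V\otimes W}\,(1\otimes\beta_{W,V}\beta_{V,W})=(T_{Z,V}\otimes1)\,T_{Z\otimes V,W}.\tag{3.3}$$

*Proof.* Identity (3.2) is the octagon relation of [En, §2.2]. To see it in our conventions, fix $z_1=1$ and move $z_2$ from $+\infty$ to $\zeta\infty$ along a large arc. The substitution $z_2=\zeta z_2'$ turns the connection for $W$ into the one for $W^\theta$, so the holonomy is the left side.

Inside the sector $0<\arg z_2<2\pi/n$, the arc is homotopic to a path that runs inwards along the real axis, follows a small arc, and runs outwards along the other ray. This path passes $1$ and $\zeta$ counterclockwise, so its holonomy is the right side.

By (3.1), both sides of (3.3) equal $\exp\hbar(Y^{01}+Y^{02}+\Omega_{\mathfrak r}^{12})$, which commutes with $\Psi$. ∎

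The automorphism $\theta$ of $U(\mathfrak n^-)$ is an isomorphism of coalgebras $C^\theta\to C$ in $\mathcal D$. When $V$ is a tensor power of $C$, we compose $T_{Z,V}$ with it and regard $T_{Z,V}$ as an automorphism of $Z\otimes V$.

Since $\Omega$ kills $1\otimes1$, the coalgebra $C$ remains coassociative and cocommutative in the braided category $\mathcal D$. So the iterated coproduct $\Delta^{(k)}:C\to C^{\otimes k}$ is fixed by all braids.

### 3.2. Coinvariants

Each non-Cartan term of $\Omega$, $\Omega_{\mathfrak r}$ or $X$ applies a lowering operator last on some factor. After projection to the tensor product of the coinvariant spaces, only the Cartan terms survive, and they act by scalars on weight spaces.

In particular, the KZ associator projects to $1$. On $\langle Z\rangle\otimes\langle V\rangle_\mu\otimes\langle W\rangle_{\mu'}$, the operator $\Psi$ projects to the bicharacter
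$$\psi(\mu,\mu')=\prod_{a=1}^{n-1}(1-\zeta^{-a})^{h(\sigma^a\mu,\mu')}.$$

Let $c:\langle Z\otimes V\rangle\to\langle Z\rangle\otimes\langle V\rangle$ be the projection. For $V,W\in\mathcal D$, let $c:\langle V\otimes W\rangle\to\langle V\rangle\otimes\langle W\rangle$ be the projection multiplied by $\psi^{-1}$. These maps are natural and coassociative, and we also write $c$ for their iterates. They have two further properties.

* They intertwine $\beta$ with the braiding $v\otimes w\mapsto q(\mu,\mu')\,w\otimes v$ of $Q$-graded spaces, where $v,w$ have weights $\mu,\mu'$ and
$$q(\mu,\mu')=(-1)^{p(\mu)p(\mu')}e^{\hbar(\mu,\mu')/2}\,\psi(\mu,\mu')/\psi(\mu',\mu).$$
* They intertwine $e^{\hbar Y}$ with the scalar $\exp\hbar\big((\nu,\bar\mu)-\frac12(\mu-\bar\mu,\mu-\bar\mu)\big)$ on $\langle Z\rangle_\nu\otimes\langle V\rangle_\mu$.

Define
$$q_{ij}=q(\alpha_i,\alpha_j),\qquad\ell_j(\nu)=(\nu,\bar\alpha_j)+\tfrac12\big(b_{jj}-(\bar\alpha_j,\bar\alpha_j)\big),\qquad t_j(\nu)=s(\bar\alpha_j)^{-1}e^{-\hbar\ell_j(\nu)}.$$
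Then
$$q_{ii}=(-1)^{p(i)}e^{\hbar b_{ii}/2},\qquad q_{ij}q_{ji}=e^{\hbar b_{ij}}.\tag{3.4}$$
Project (3.2) to the weights $-\alpha_l$ of $\langle V\rangle$ and $-\alpha_j$ of $\langle W\rangle$. This gives
$$t_j(\nu-\bar\alpha_l)=q_{\sigma j,l}\,q_{lj}\,t_j(\nu).\tag{3.5}$$

### 3.3. An action and a coaction

Following [Se], for $Z$ in either category and $V\in\mathcal D$, put
$$\kappa=c\circ\langle1\otimes\Delta\otimes1\rangle:\ \langle Z\otimes C\otimes V\rangle\to\langle Z\otimes C\rangle\otimes\langle C\otimes V\rangle .$$
This map is invertible. Indeed, $u\otimes v\mapsto u_{(1)}\otimes u_{(2)}v$ identifies $C\otimes V$ with a free $U(\mathfrak n^-)$-module. Modulo $\hbar$, the map $\kappa$ sends $[z\otimes u_{(1)}\otimes u_{(2)}v]$ to $[z\otimes u]\otimes[1\otimes v]$, which is a bijection.

Put $B=C\otimes C$ and $H=\langle B\rangle$. Define
$$\mathrm{act}=\langle1\otimes\epsilon\otimes1\rangle\circ\kappa^{-1}:\ \langle Z\otimes C\rangle\otimes H\to\langle Z\otimes C\rangle .$$
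This is associative, because both triple products delete the two middle factors in $\langle Z\otimes C^{\otimes3}\rangle$. The unit is $[1\otimes1]$. So $H$ is an algebra and $G(N)$ is a right $H$-module.

Modulo $\hbar$, the map $u\mapsto[1\otimes u]$ identifies $U(\mathfrak n^-)$ with $H$, and $[v\otimes u]\cdot u'=[v\otimes uu']$. Hence the elements $x_i=[1\otimes f_i]$ generate $H$.

The object $B$ has two coproducts $\Delta_B^\pm=(1\otimes\beta^{\pm1}\otimes1)(\Delta\otimes\Delta)$. They induce coproducts $\Delta_H^\pm=c\langle\Delta_B^\pm\rangle$ on $H$. For degree reasons, $x_i$ is primitive for both. With $\Delta_H^+$, the algebra $H$ is a bialgebra for the braiding $q$, since $\kappa$ and $\langle1\otimes\epsilon\otimes1\rangle$ are then coalgebra maps [Se, Theorem 1].

On $N\otimes C^{\otimes k}$, let $\beta_j$ be the braiding of the $j$th and $(j+1)$st copies of $C$. Let $T_j=T_{N\otimes C^{\otimes(j-1)},C}\otimes1$. Then $T_{j+1}=\beta_jT_j\beta_j$ by (3.2), and $T_j$ commutes with $\beta_l$ for $l>j$. Define
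$$\delta=c\circ\langle T_2\Delta^{(3)}\rangle:\ G(N)\to\langle N\otimes C\rangle\otimes\langle C\otimes C\rangle=G(N)\otimes H.$$

**Lemma 3.2.** *$\delta$ is a right coaction of $(H,\Delta_H^+)$.*

*Proof.* The counit axiom holds because $T_{Z,\mathbb C}=1$. By naturality, $(\delta\otimes1)\delta=c\langle T_2T_4\Delta^{(5)}\rangle$. By naturality, (3.3) and cocommutativity, $(1\otimes\Delta_H^+)\delta=c\langle\beta_3T_2T_3\Delta^{(5)}\rangle$. These agree, because $T_2T_4=\beta_3T_2T_3\beta_3$ and $\beta_3\Delta^{(5)}=\Delta^{(5)}$. ∎

For $y\in G(N)$, put $F_iy=y\cdot x_i$, and let $E_iy$ be the coefficient of $x_i$ in $\delta(y)$.

**Proposition 3.3.** *On $G(N)_\nu$ we have*
$$E_iF_j-q_{ij}F_jE_i=\delta_{ij}-\delta_{i,\sigma j}\,t_j(\nu).\tag{3.6}$$

*Proof.* For $k<l$, let $\mathrm{pr}_{kl}:\langle C^{\otimes4}\rangle\to H$ apply $\epsilon$ to all factors except the $k$th and the $l$th. The weight space $\langle C^{\otimes4}\rangle_{-\alpha_i}$ is spanned by the four classes with $f_i$ in one factor and $1$ in the others. Since $[f_i\otimes1]=-x_i$, on this space we have
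$$\mathrm{pr}_{12}+\mathrm{pr}_{24}=\mathrm{pr}_{14}=\mathrm{pr}_{13}+\mathrm{pr}_{34}.\tag{3.7}$$

Consider the map
$$\Xi=c\circ\big\langle(T_{N\otimes B,B}\otimes1_B)\circ\big(1_N\otimes(\Delta_B^-\otimes1_B)\Delta_B^+\big)\big\rangle:\ \langle N\otimes B\rangle\to\langle N\otimes B\rangle\otimes\langle B\otimes B\rangle .$$
Identify $\langle N\otimes B\rangle$ with $G(N)\otimes H$ by $\kappa$, and put $\Xi_{kl}=(1\otimes\mathrm{pr}_{kl})\Xi$. We compute four of these maps.

(i) Deleting the middle copy of $B$ removes $T$. By coassociativity of $\Delta$, we get $\Xi_{34}=1\otimes\Delta_H^+$.

(ii) Deleting the last copy of $B$ shows that $\Xi_{12}$ is $1\otimes\Delta_H^-$, followed by the scalar of §3.2 and by $\theta$ on the last factor. So for $y$ of weight $\nu$,
$$\Xi_{12}(y\otimes x_j)=y\otimes x_j\otimes1+t_j(\nu)\,y\otimes1\otimes x_{\sigma j}.$$

(iii) The map $\epsilon\otimes1:B\to C$ respects both coproducts and commutes with $\theta$. Hence $(\mathrm{act}\otimes1)\Xi_{24}=\delta\circ\mathrm{act}$.

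(iv) We have $\Xi_{13}\kappa=c\langle f\rangle$, where $f:N\otimes C^{\otimes2}\to N\otimes C^{\otimes5}$ is
$$f=T_4\beta_3^{-1}\beta_4(\Delta^{(4)}\otimes1).$$
Now $T_4=\beta_3\beta_2T_2\beta_2\beta_3$, and both $\beta_2$ and $\beta_3$ fix $\Delta^{(4)}\otimes1$. Therefore
$$f=\beta_3\beta_2T_2\beta_4(\Delta^{(4)}\otimes1)=\beta_3\beta_2\beta_4\beta_3\,T_2(\Delta^{(4)}\otimes1).$$
Here $\beta_3\beta_2\beta_4\beta_3=\beta_{B,B}$, and $c\langle T_2(\Delta^{(4)}\otimes1)\rangle=(\delta\otimes1)\kappa$. So $\Xi_{13}$ is $\delta\otimes1$ followed by the braiding of the two copies of $H$.

Evaluate these four maps on $y\otimes x_j$, take the coefficient of $x_i$ in the last factor, and apply $\mathrm{act}$. The results for $\Xi_{12},\Xi_{24},\Xi_{13},\Xi_{34}$ are, in order,
$$\delta_{i,\sigma j}t_j(\nu)y,\qquad E_iF_jy,\qquad q_{ij}F_jE_iy,\qquad\delta_{ij}y.$$
Now (3.7) gives (3.6). ∎

### 3.4. Singular vectors

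Let $v\in N$. The linear term in $\hbar$ of each associator is a combination of the operators $t^{12}(a)$, and these kill tensors made of copies of $1\in C$. So only $T_2$ contributes to the linear term of $\delta[v\otimes1]$. For dual bases $e_a$ of $\mathfrak r^+$ and $f_a$ of $\mathfrak r^-$, we get
$$\delta[v\otimes1]\equiv[v\otimes1]\otimes1+\hbar\sum_a\pm[e_av\otimes1]\otimes[f_a\otimes1]\pmod{\hbar^2}.\tag{3.8}$$

**Lemma 3.4.** *If $y\in G(N)$ is homogeneous and $\delta(y)=y\otimes1$, then $y\equiv[v\otimes1]$ modulo $\hbar$ for some $v$ with $\mathfrak r^+v=0$.*

*Proof.* Let $\mathsf S$ be the antipode of $C=U(\mathfrak n^-)$, and put $\Lambda(u)=\mathsf S(\theta u_{(1)})u_{(2)}$. Modulo $\hbar$, the coaction is
$$\delta_0[v\otimes u]=[v\otimes u_{(1)}]\otimes\Lambda(u_{(2)}).$$
The map $\Lambda$ preserves the PBW filtration. Its associated graded map is the algebra endomorphism of $S(\mathfrak n^-)$ induced by $1-\theta$, which is injective on $S(\mathfrak m^-)$. So $\Lambda$ is injective on $C'$. Also $\Lambda(C')\cap\mathfrak n^-=\mathfrak m^-$, and hence $\Lambda(C')\cap\mathfrak r^-=0$.

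Write $y=y_0+\hbar y_1+\cdots$ with $y_k\in N\otimes C'$. Apply the counit of $C'$ to the equation $\delta_0y_0=y_0\otimes1$. The injectivity of $\Lambda$ gives $y_0=[v\otimes1]$ for some $v$. By (3.8), the next order reads
$$(\delta_0y_1-y_1\otimes1)+\sum_a\pm[e_av\otimes1]\otimes f_a=0.$$
The first term lies in $G(N)\otimes\Lambda(C')$ and the second in $G(N)\otimes\mathfrak r^-$. So both vanish, and $e_av=0$ for all $a$. ∎

From now on we extend scalars to $K$. Let $H^*$ be the graded dual of $(H,\Delta_H^+)$, and let $\xi_i\in H^*$ be dual to $x_i$. Then $H^*$ acts on $G(N)$, and $\xi_i$ acts as $E_i$.

**Lemma 3.5.** *$H$ is the Nichols algebra $\mathcal B(q)$ of the diagonal braiding $(q_{ij})$.*

*Proof.* The braided bialgebra $H$ is connected and generated by the primitive elements $x_i$. By [AS, §2], it suffices to show that the $\xi_i$ generate $H^*$. Changing $\theta$ only multiplies the homogeneous components of $\Delta_H^+$ by values of $\psi^{-1}$. So we may assume $\theta=1$.

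Take $N=M^\vee(0)$, so that $G(N)=N$. By (3.8), $E_i\equiv\pm\hbar e_i$ modulo $\hbar^2$. The $e_i$ generate $\mathfrak n^+$, so the common kernel of the $E_i$ is the highest weight line. Thus every nonzero vector of weight $-\alpha$ is sent to a nonzero highest weight vector by some monomial in the $E_i$. It follows that the monomials of degree $\alpha$ in the $\xi_i$ span a space of dimension at least $\dim N_{-\alpha}=\dim H_{-\alpha}$. ∎

### 3.5. A presentation

Consider any nonzero scalars $q_{ij}$ and $t_j(\nu)$, $\nu\in\lambda+\bar Q$, that satisfy (3.5). Let $\mathcal A_\Gamma(q,t)$ be the algebra generated by orthogonal idempotents $1_\nu$, $\nu\in\Gamma$, and by elements $E_i1_\nu$, $F_i1_\nu$ of degrees $\pm\bar\alpha_i$. We put $1_\nu=0$ for $\nu\notin\Gamma$, and impose the following relations:

* the $F_i$ satisfy the relations of a right action of $\mathcal B(q)$;
* the $E_i$ satisfy the relations of a left action of $\mathcal B(q)^*$;
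* relation (3.6) holds.

**Theorem 3.6.** *For the data $(q,t)$ of §3.2, there are isomorphisms $\mathcal A_\Gamma(q,t)\cong A_\Gamma\otimes K$. They fix the idempotents $1_\nu$ and are compatible with restriction to smaller cones.*

*Proof.* The operators $E_i$ and $F_i$ are power series in $\hbar$ whose coefficients are natural in $N$. So the preceding results give compatible homomorphisms $\mathcal A_\Gamma(q,t)\to A_\Gamma\otimes K$.

By (3.6), the space $1_\nu\mathcal A_\Gamma1_\mu$ is spanned by the elements $F_x1_\eta E_\xi$. Here $\eta\in\Gamma$, while $x$ and $\xi$ run over bases of the components of $H$ and $H^*$ of degrees $\nu-\eta$ and $\eta-\mu$. The number of these elements is the right side of (2.1). It remains to show that their images are linearly independent.

Put $N_\eta=M^\vee(\eta)\otimes C$. Its highest weight space has weight $\eta$ and is spanned by a vector $v$. Let $v^*$ be the corresponding coordinate function on $G(N_\eta)$. We claim:

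(a) the map $H\to G(N_\eta)$, $x\mapsto[v\otimes1]\cdot x$, is injective;

(b) the map $(v^*\otimes1)\delta:G(N_\eta)\to H$ is surjective.

The vector $v$ generates a copy of $M(\eta)$. The map $H\to G(M(\eta))$ is bijective modulo $\hbar$, and $G$ is exact. This proves (a).

For (b), we may pass to the quotient $M^\vee(\eta)$ of $N_\eta$. There the kernel of $(v^*\otimes1)\delta$ is a graded subcomodule with no vector of weight $\eta$. If it were nonzero, it would contain a vector $y\ne0$ of maximal weight, and then $\delta(y)=y\otimes1$. After rescaling $y$ by a power of $\hbar$, this contradicts Lemma 3.4. So the map is injective, and it is bijective by comparison of characters.

Suppose that a nontrivial linear combination of the $F_x1_\eta E_\xi$ acts as zero. Choose $\eta$ minimal among those that occur, and apply the combination to $G(N_\eta)$. The terms with other middle weights act as zero. By (a) and (b), the remaining terms act as linearly independent operators. This is a contradiction. ∎

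## 4. Equivalence of blocks

### 4.1. Rescaling

**Lemma 4.1.** *Let $(q,t)$ and $(q',t')$ satisfy (3.5). Suppose that $q_{ii}=q'_{ii}$ and $q_{ij}q_{ji}=q'_{ij}q'_{ji}$ for all $i,j$. Suppose also that $\prod_{j\in J}t_j=\prod_{j\in J}t'_j$ for each $\sigma$-orbit $J\subset I$. Then $\mathcal A_\Gamma(q,t)\cong\mathcal A_\Gamma(q',t')$, compatibly with the idempotents and with restriction to smaller cones.*

*Proof.* Let $a_i$ be nowhere vanishing functions on $\lambda+\bar Q$ such that $g_{ij}=a_i(\nu+\bar\alpha_j)/a_i(\nu)$ is independent of $\nu$. Multiply $F_i1_\nu$ by $a_i(\nu)$, and $1_\nu E_i$ by $a_i(\nu)^{-1}$. The new generators satisfy (3.6) for the data
$$q_{ij}\,g_{ij}/g_{ji},\qquad t_j\,a_j/a_{\sigma j},$$
and these data again satisfy (3.5).

The new generators also satisfy the Nichols relations for the new braiding. Indeed, those relations form the kernel of the quantum symmetrizer, or of its transpose for the $E_i$. Up to a factor depending only on its degree and on $\nu$, the monomial $F_{i_k}\cdots F_{i_1}1_\nu$ is multiplied by $\prod_{l<m}g_{i_mi_l}^{-1}$. The monomial $E_{i_1}\cdots E_{i_k}1_\nu$ is likewise multiplied by the inverse of this product. This diagonal change of basis conjugates one symmetrizer into the other.

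Each ratio $t_j'/t_j$ is a constant times a character of $\nu-\lambda$, and the product of these ratios over an orbit is $1$. So we can solve $a_j/a_{\sigma j}=t_j'/t_j$, and thus assume $t=t'$.

Put $u_{ij}=q'_{ij}/q_{ij}$. Then $u_{jj}=1$ and $u_{jl}u_{lj}=1$, and (3.5) gives $u_{\sigma j,l}u_{lj}=1$. Hence $u_{jl}$ depends only on the orbits of $j$ and $l$. Order the orbits. Put $g_{ij}=u_{ij}$ if the orbit of $i$ precedes that of $j$, and $g_{ij}=1$ otherwise. The corresponding rescaling, with all $a_i(\lambda)=1$, turns $q$ into $q'$ and leaves $t$ unchanged. ∎

### 4.2. The main theorem

We now allow $s$ to be arbitrary.

**Theorem 4.2.** *Let $\chi:(\mathbb C,+)\to\mathbb C^\times$ be a homomorphism with $\chi(b_{ij})=1$ for all $i,j$. For any $\lambda\in\mathfrak t$, define $p'$ and $s'$ by*
$$(-1)^{p'(i)}=(-1)^{p(i)}\chi(b_{ii}/2),\qquad s'(\bar\alpha_i)=s(\bar\alpha_i)\,\chi(\ell_i(\lambda)).$$
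*Then there is a $\mathbb C$-linear equivalence*
$$\mathcal O(p,s,\lambda)\simeq\mathcal O(p',s',\lambda).$$
*It sends $M(\nu)$, $M^\vee(\nu)$ and $L(\nu)$ to the modules with the same names, and it preserves $\operatorname{ch}N\cdot\operatorname{ch}S(\mathfrak m^-)$.*

*Proof.* Let $A'_\Gamma$ be the algebras attached to $(p',s')$. It suffices to find isomorphisms $A_\Gamma\cong A'_\Gamma$ that fix the $1_\nu$ and are compatible with restriction to smaller cones. Lemma 2.2 then gives an equivalence preserving $\operatorname{ch}G(N)$. It preserves the three families of modules because, for $\Gamma=\nu-\bar Q^+$, they correspond to $A_\Gamma1_\nu$, to the graded dual of $1_\nu A_\Gamma$, and to the simple top of $A_\Gamma1_\nu$.

Such a family of isomorphisms, together with the inverses, is a solution of a countable system of polynomial equations over $\mathbb C$. Every maximal ideal of a countably generated commutative $\mathbb C$-algebra has residue field $\mathbb C$. So it is enough to solve each finite subsystem over some extension field.

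*Case 1: $s$ and $s'$ have finite order.* Let $\overline K$ be an algebraic closure of $K$. The series $e^{\hbar x}$, $x\in\mathbb C$, are linearly independent over $\mathbb C$, so they span a copy of the group algebra of $(\mathbb C,+)$. Therefore $e^{\hbar x}\mapsto\chi(x)e^{\hbar x}$ extends to a $\mathbb C$-linear field automorphism $\varphi$ of $\overline K$.

Let $(q,t)$ and $(q',t')$ be the data of §3.2 for $(p,s)$ and $(p',s')$. Since $A_\Gamma$ is defined over $\mathbb C$, twisting Theorem 3.6 by $\varphi$ gives $\overline K$-linear isomorphisms
$$A_\Gamma\otimes\overline K\cong\mathcal A_\Gamma(\varphi q,\varphi t).$$
By (3.4), we have $\varphi(q_{ii})=q'_{ii}$ and $\varphi(q_{ij}q_{ji})=q'_{ij}q'_{ji}$. Moreover,
$$t'_j(\nu)/\varphi(t_j(\nu))=\chi\big((\nu-\lambda,\bar\alpha_j)\big).$$
The product of these ratios over an orbit $J$ is $\chi\big((\nu-\lambda,\sum_{j\in J}\alpha_j)\big)$. This equals $1$, because
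$$\Big(\bar\alpha_l,\sum_{j\in J}\alpha_j\Big)=\sum_{j\in J}b_{lj}.$$
Lemma 4.1 and Theorem 3.6 now give
$$\mathcal A_\Gamma(\varphi q,\varphi t)\cong\mathcal A_\Gamma(q',t')\cong A'_\Gamma\otimes\overline K.$$
This solves the whole system over $\overline K$.

*Case 2: general $s$ and $s'$.* A finite subsystem involves finitely many spaces $1_\nu A_\Gamma1_\mu$ and $1_\nu A'_\Gamma1_\mu$. Their construction, including $\omega$, uses only root spaces of bounded height. So the subsystem depends on $s$ and $s'$ only through the decompositions $\mathfrak g_\gamma=\mathfrak r_\gamma\oplus\mathfrak m_\gamma$, and their primed versions, for $\gamma$ in a finite set $\Sigma\subset\bar Q$. Here $\mathfrak r_\gamma$ is the $s(\gamma)^{-1}$-eigenspace of the diagram automorphism, whose order $k$ is that of $\sigma$.

Choose a homomorphism $\pi$ from $\mathbb C^\times$ to the group of roots of unity that is the identity on roots of unity. We also require $\pi(z)^k\ne1$ for each $z\in s(\Sigma)\cup s'(\Sigma)$ of infinite order. Such a $\pi$ exists: these $z$ generate a free abelian group of finite rank modulo roots of unity, and the target is divisible.

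Replacing $s$ and $\chi$ by $\pi s$ and $\pi\chi$ replaces $s'$ by $\pi s'$. It changes neither $p'$ nor the finite subsystem. Now Case 1 applies. ∎

### 4.3. Reduction to integral blocks

Suppose that all $b_{ij}$ are integers. Let $\mathfrak g^\natural$ be obtained from $\mathfrak g$ by changing the parity of each $\alpha_i$ with $b_{ii}$ odd. Put
$$\mathfrak g^\natural_{[\lambda]}=\mathfrak h\oplus\bigoplus_{(\lambda,\alpha)\in\mathbb Z}\mathfrak g^\natural_\alpha ,$$
where $\alpha$ runs over both real and imaginary roots. Apply Theorem 4.2 with $\sigma=1$, $s=1$ and $\chi(x)=e^{2\pi ix}$. We obtain the following.

**Theorem 4.3.** *For every $\lambda\in\mathfrak h^*$, the part of category $\mathcal O$ for $\mathfrak g$ with weights in $\lambda+Q$ is equivalent to the corresponding category of $\omega$-modules over $\mathfrak g^\natural_{[\lambda]}$. The equivalence matches Verma modules, dual Verma modules and simple modules with the same highest weight $\nu$. In particular it matches blocks, and*
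$$\operatorname{ch}L_{\mathfrak g}(\nu)=\operatorname{ch}L_{\mathfrak g^\natural_{[\lambda]}}(\nu)\prod_{\alpha>0,\ (\lambda,\alpha)\notin\mathbb Z}\frac{(1+e^{-\alpha})^{\dim\mathfrak g^\natural_{\alpha,\bar1}}}{(1-e^{-\alpha})^{\dim\mathfrak g^\natural_{\alpha,\bar0}}}.$$

**Example 4.4.** For a Kac–Moody algebra with a symmetric generalized Cartan matrix, we have $\mathfrak g^\natural=\mathfrak g$. Then $\mathfrak g_{[\lambda]}$ is the integral subalgebra of [CMW], with imaginary roots added. The theorem covers the non-Levi examples of types $D$ and $E$ in [CMW], and all critical blocks in affine and indefinite type.

For $\mathfrak g=\mathfrak{osp}(2m+1|2n)$, normalize the short roots to have norm $\pm1$. Then $\mathfrak g^\natural=\mathfrak{osp}(2n+1|2m)$. Taking $\lambda=0$ shows that the integer weight categories of these two superalgebras are equivalent.

When roots have different lengths, the condition $(\lambda,\alpha)\in\mathbb Z$ can be weaker than integrality with respect to coroots. For finite-dimensional and untwisted affine Lie algebras, the next subsection closes this gap by folding. We do not close it for non-symmetric matrices of indefinite type, or for the exceptional superalgebras.

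### 4.4. The critical level

For a finite-dimensional Lie superalgebra $\mathfrak l$, let $\mathrm{Kil}_{\mathfrak l}$ be its Killing form. A *critical* $\widehat{\mathfrak l}$-module is a projective representation of $\mathfrak l[u^{\pm1}]\rtimes\mathbb Cd$ with the cocycle
$$(xu^k,yu^{-k})\mapsto-\tfrac k2\mathrm{Kil}_{\mathfrak l}(x,y).$$

Let $\mathfrak a$ be one of the algebras below, with a fixed Cartan subalgebra and a weight $\lambda$. We attach to $\lambda$ an algebra $\mathfrak a_\lambda$ with the same Cartan subalgebra and the induced positive system.

* If $\mathfrak a$ is a simple Lie algebra, then $\mathfrak a_\lambda$ is the reductive Lie algebra with root system $\{\alpha:\langle\lambda,\alpha^\vee\rangle\in\mathbb Z\}$. It need not be a subalgebra of $\mathfrak a$.
* If $\mathfrak a=\mathfrak{sl}(m|n)$ with $m\ne n$, then $\mathfrak a_\lambda$ is the integral subalgebra.
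* If $\mathfrak a=\mathfrak{osp}(2m+e|2n)$ with $e\in\{0,1\}$ and $n\ge1$, we order the coordinates as $\delta_1,\dots,\delta_n,\varepsilon_1,\dots,\varepsilon_m$. Let $m_z$ and $n_z$ count the $\varepsilon$- and $\delta$-coordinates of $\lambda$ that lie in $\pm z+\mathbb Z$. Then
$$\mathfrak a_\lambda=\mathfrak{osp}(2m_0+e|2n_0)\oplus\mathfrak{osp}(2m_{1/2}+e|2n_{1/2})\oplus\bigoplus_z\mathfrak{gl}(m_z|n_z),$$
where $z$ runs over the remaining classes up to sign.

Let $\widehat Q$ be the affine root lattice of $\mathfrak a$. Below we consider weight modules with finite-dimensional weight spaces, whose weights are bounded above in the order of $\widehat Q$.

**Theorem 4.5.** *Put $\varrho=\rho_{\mathfrak a}-\rho_{\mathfrak a_\lambda}$. The category of critical $\widehat{\mathfrak a}$-modules with weights in $\lambda+\widehat Q$ is equivalent to the category of critical $\widehat{\mathfrak a_\lambda}$-modules with weights in $\lambda+\varrho+\widehat Q$. The equivalence sends $M(\nu)$ to $M(\nu+\varrho)$ and $L(\nu)$ to $L(\nu+\varrho)$. The same holds for the categories $\mathcal O$ of $\mathfrak a$ and $\mathfrak a_\lambda$.*

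*Proof.* Write $\mathfrak a=\dot{\mathfrak g}^\sigma$ for a diagram automorphism $\sigma$, as follows.

* If $\mathfrak a$ is a Lie algebra that is not simply laced, take $\dot{\mathfrak g}$ of type $A_{2k-1}$, $D_k$ or $E_6$.
* If $\mathfrak a=\mathfrak{osp}(2m+1|2n)$, take $\dot{\mathfrak g}=\mathfrak{osp}(2m+2|2n)$.
* Otherwise take $\dot{\mathfrak g}=\mathfrak a$ and $\sigma=1$.

Normalize the form so that the roots of $\dot{\mathfrak g}$ have norm $2$ in the Lie algebra case. In the super case, let the $\varepsilon_i$ and $\delta_j$ have norms $1$ and $-1$. Write $\mathrm{Kil}=2h^\vee(\cdot,\cdot)$. Then $h^\vee(\dot{\mathfrak g})$ and $h^\vee(\mathfrak a)$ are integers.

Let $\mathfrak g$ be the untwisted affinization of $\dot{\mathfrak g}$. Its $b_{ij}$ are integers and its $b_{ii}$ are even. The automorphism $\sigma$ fixes the highest root vector, and the $\bar\alpha_i$ are the simple roots of $\widehat{\mathfrak a}$.

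Suppose that $s$ is trivial on the null root. Then $\mathfrak r$ is the affinization of a fixed subalgebra $\dot{\mathfrak r}\subset\dot{\mathfrak g}$. Write $P$ as the projection to positive powers of $u$ plus its part in degree $0$. This gives
$$\omega(xu^k,yu^{-k})=(\rho_{\dot{\mathfrak g}}-\rho_{\dot{\mathfrak r}})([x,y])+\tfrac k2(\mathrm{Kil}_{\dot{\mathfrak g}}-\mathrm{Kil}_{\dot{\mathfrak r}})(x,y).$$
So $\omega$-modules of level $-h^\vee(\dot{\mathfrak g})$ are the same as critical $\widehat{\dot{\mathfrak r}}$-modules, after adding $\rho_{\dot{\mathfrak g}}-\rho_{\dot{\mathfrak r}}$ to the weights.

In particular, the first category in the theorem is $\mathcal O(p,1,\lambda')$, where $\lambda'$ has level $-h^\vee(\dot{\mathfrak g})$ and finite part $\lambda-\rho_{\dot{\mathfrak g}}+\rho_{\mathfrak a}$. An affine Weyl vector has level $h^\vee$ and pairs with each simple root to give half its norm. Hence
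$$\ell_i(\lambda')=(\widehat\lambda,\bar\alpha_i),$$
where $\widehat\lambda$ has finite part $\lambda$ and level $-h^\vee(\mathfrak a)$.

Apply Theorem 4.2 with $\chi(x)=e^{2\pi ix}$. Then $p'=p$, and $s'$ is trivial on the null root. On the finite root lattice we have $s'(\gamma)=e^{2\pi i(\lambda,\gamma)}$. It remains to identify the new fixed subalgebra of $\dot{\mathfrak g}$ with $\mathfrak a_\lambda$.

In the Lie algebra case, each root $\gamma$ of $\mathfrak a$ comes from one $\sigma$-orbit of mutually orthogonal roots, say of size $k$. Then $(\gamma,\gamma)=2/k$, and each $k$th root of unity occurs once as an eigenvalue of $\sigma$ on $\dot{\mathfrak g}_\gamma$. So $\gamma$ is a root of the fixed subalgebra exactly when $k(\lambda,\gamma)=\langle\lambda,\gamma^\vee\rangle$ is an integer.

For $\mathfrak{sl}(m|n)$ the identification is immediate. For $\mathfrak{osp}$, the new automorphism is conjugation by an isometry of the natural module. Its eigenvalues are $e^{\pm2\pi i\lambda_k}$, where the $\lambda_k$ are the coordinates of $\lambda$, together with $1$ and $-1$ if $e=1$. The centralizer of this isometry is $\mathfrak a_\lambda$.

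The finite-dimensional statement follows in the same way, with $\mathfrak g=\dot{\mathfrak g}$. ∎

When $\mathfrak a$ is a Lie algebra, all weights in $\lambda+\varrho+\widehat Q$ are integral for $\mathfrak a_\lambda$. So every critical block is equivalent to an integral critical block. For $\mathfrak{osp}$, the weights are integral on the general linear summands. They have integer coordinates on the first orthosymplectic summand and half-integer coordinates on the second. For the finite-dimensional superalgebra $\mathfrak{osp}(M|2n)$, this reduces all irreducible characters in $\mathcal O$ to those computed in [CLW, BW, Ba].

**Example 4.6.** If $\lambda$ is generic, then $\mathfrak a_\lambda$ is the Cartan subalgebra. Its critical cocycle vanishes, so its simple highest weight modules are one-dimensional. The character statement in Theorem 4.2 then shows that, for a simple Lie algebra $\mathfrak a$ at the critical level,
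$$\operatorname{ch}L(\lambda)=e^\lambda\prod_{\alpha>0\text{ real}}(1-e^{-\alpha})^{-1}.$$
This is the known formula conjectured by Kac and Kazhdan [KK]; see [Fr].
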